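\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boundedly complete sequences, strong regularity and CCP]
{Boundedly complete subsequences imply neither strong regularity nor the complete continuity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space with separable dual in which every semi-normalized basic sequence has a boundedly complete subsequence may fail the convex point of continuity property, strong regularity, and even the complete continuity property. This answers a question of L\'opez P\'erez. Our examples have a supershrinking basis and, up to subsequences and equivalence, only two semi-normalized basic sequences: the basis of $\ell_q$ and that of the dual of a James space. An operator from $L_1$ into $c_0$ factors through such a space if and only if $q>2$ or the operator is Dunford--Pettis.
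\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the point of continuity property (PCP) if, on each of its non-empty closed bounded subsets, the weak and norm topologies agree at some point. It has the convex point of continuity property (CPCP) if this holds for those subsets which are convex. It is strongly regular if each non-empty closed bounded convex subset has convex combinations of slices of arbitrarily small diameter. It has the complete continuity property (CCP) if every operator from $L_1=L_1[0,1]$ into it is Dunford--Pettis, that is, takes weakly null sequences to norm null ones. One has (see \cite{GGMS,Gi})
\begin{equation}\label{scale}
\text{PCP}\ \Longrightarrow\ \text{CPCP}\ \Longrightarrow\ \text{strong regularity}\ \Longrightarrow\ \text{CCP}.
\end{equation}

Rosenthal \cite{R} showed that PCP implies the following condition:
\begin{equation}\label{BC}
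\begin{gathered}
\text{every semi-normalized basic sequence}\\
\text{has a boundedly complete subsequence.}
\end{gathered}
\end{equation}
The converse is of interest only in the absence of $\ell_1$, since all Schur spaces satisfy \eqref{BC}, and these need not be strongly regular \cite{KW}. L\'opez P\'erez \cite{L} proved \eqref{BC} for every space with a semi-normalized supershrinking basis and no copy of $c_0$, with subsequences spanning reflexive or order one quasireflexive spaces. His theorem applies to the space $B_\infty$ of \cite{GM}, which has separable dual and fails PCP. Weakly null sequences in $B_\infty$ had been treated by Dutta and Fonf \cite{DF}. If trees are used instead of sequences, one does get a characterization of PCP for spaces without $\ell_1$ \cite{DF,LS}.

The space $B_\infty$ has CPCP \cite{GMS1}, and the last remark of \cite{L} asks whether \eqref{BC} always implies CPCP. We show in Corollary \ref{examples} that it implies none of the properties in \eqref{scale}, even under the hypotheses of the theorem of \cite{L}. The interpolation spaces failing CPCP in \cite{GMS2,LR} are strongly regular, while Talagrand's lattice without $c_0$ or $L_1$ failing CCP \cite{T} contains $\ell_1$, so we need a different construction. Our spaces satisfy a dichotomy much more precise than \eqref{BC}. It is analogous to the one obtained by Argyros, Gonz\'alez and Motakis \cite{AGM} for the James tree space, where the two possible subsequences are the bases of $\ell_2$ and of the James space. Our dichotomy depends on an exponent $q$, and we prove that it forces CCP exactly when $q\le2$.

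Let us fix the terminology. All spaces are real, $1<q<\infty$ and $1/p+1/q=1$. We use \cite{LT} for standard facts on bases. A semi-normalized basic sequence $\{e_n\}$ is
\begin{enumerate}
\item[i)] \emph{boundedly complete} if every series $\sum a_ne_n$ with bounded partial sums converges;
\item[ii)] \emph{shrinking} if all its bounded block sequences are weakly null;
\item[iii)] \emph{supershrinking} if it is shrinking and every series $\sum a_ne_n$ with bounded partial sums and $a_n\to0$ converges.
\end{enumerate}
For a scalar sequence $x$ and an interval $I\subset\N$, we write $Ix$ for the product of $x$ and the indicator of $I$, and $P_nx=[1,n]x$. An element $\phi\in c_{00}$ acts on $\ell_\infty$ by $\phi(x)=\sum_n\phi(n)x(n)$. We write $h_1<h_2<\cdots$ when the supports are successive.

The $p$-variation of a finite or infinite sequence $s=(s_0,s_1,\dots)$ is
\[
V_p(s)=\sup\Big\{\Big(\sum_{i=1}^r|s_{n_i}-s_{n_{i-1}}|^p\Big)^{1/p}:0\le n_0<\dots<n_r\Big\}.
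\]
The James space $J_p$ consists of the null sequences with $s_0=0$ and $V_p(s)<\infty$, normed by $V_p$. It is order one quasireflexive and its unit vectors form a shrinking basis (see \cite[1.d.2]{LT} for $p=2$; the general case is the same). Hence the functionals $u_n(s)=s_n$, $n\ge1$, form a boundedly complete basis of the order one quasireflexive space $J_p^*$. Testing on indicators of intervals gives
\begin{equation}\label{un}
\max_I\Big|\sum_{n\in I}a_n\Big|\le2\Big\|\sum_na_nu_n\Big\|,
\end{equation}
so $\{u_n\}$ is not weakly null.

We say that a Banach space has \emph{property $(D_q)$} if each of its semi-normalized basic sequences has a subsequence equivalent either to the unit vector basis of $\ell_q$ or to $\{u_n\}$. Such a space satisfies \eqref{BC} and contains neither $c_0$ nor $\ell_1$.

We shall need to split a sequence of finite $p$-variation into dyadic scales. The method is classical: one changes time to get a H\"older function and approximates it by Lipschitz functions.

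\begin{lemma}\label{variation}
Let $s=(s_0,\dots,s_N)$ with $s_0=0$ and $V_p(s)\le1$. There are $w_k\ge0$ with $\sum_{k=1}^Nw_k\le1$, and finitely many vectors $c^0,c^1,\dots\in\mathbb R^N$, such that for all $k$, $m$ and all intervals $I$
\[
s_k-s_{k-1}=\sum_m2^{-m}c^m_k,\qquad |c_k^m|\le2^{mp+1}w_k,\qquad\Big|\sum_{k\in I}c_k^m\Big|\le4 .
\]
\end{lemma}

\begin{proof}
Put $t_k=V_p(s_0,\dots,s_k)^p$ and $w_k=t_k-t_{k-1}$, so that $|s_k-s_j|^p\le|t_k-t_j|$. For $m\ge0$ let
\[
s_k^m=\min_{0\le j\le N}\big(s_j+2^{m(p-1)}|t_k-t_j|\big).
\]
Then $|s_k^m-s_{k-1}^m|\le2^{m(p-1)}w_k$. The quantity $\tau^{1/p}-2^{m(p-1)}\tau$ is non-positive for $\tau=0$ and for $\tau\ge2^{-mp}$, and is at most $2^{-m}$ in between. Thus $0\le s_k-s_k^m\le2^{-m}$, and $s^m=s$ for large $m$. Put $s^{-1}=0$ and $\sigma^m=2^m(s^m-s^{m-1})$. Then $|\sigma_k^m|\le2$, and $c_k^m=\sigma_k^m-\sigma_{k-1}^m$ has the required properties.
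\end{proof}

\section{Main results}

The examples come from a factorization theorem.

\begin{theorem}\label{main}
Let $1<q<\infty$ and let $T:L_1\to c_0$ be a bounded operator. The following are equivalent.
\begin{enumerate}
\item[i)] $T$ factors through a Banach space with a semi-normalized supershrinking basis and property $(D_q)$.
\item[ii)] $T$ factors through a Banach space in which every semi-normalized weakly null sequence has a subsequence equivalent to the unit vector basis of $\ell_q$.
\item[iii)] Either $q>2$, or $T$ is Dunford--Pettis.
\end{enumerate}
\end{theorem}

Most of the work lies in iii)$\Rightarrow$i). We assume iii) and construct the space.

Write $Tf=(\int fg_n)_n$, where $\{g_n\}$ is weak$^*$ null in $L_\infty$. We may suppose that $|g_n|\le1$. We may also suppose that the $g_n$ are simple. Indeed, take simple functions $g_n^j$, $j\ge1$, with $|g_n^j|\le1$ and $|g_n-g_n^j|\le4^{-n-j}$, and put $g_n^0=0$ and $g_{n,j}=2^{j-1}(g_n^j-g_n^{j-1})$. Then $|g_{n,j}|\le2^{1-n-j}$ for $j\ge2$, so the family $\{g_{n,j}\}$ is weak$^*$ null. Since $g_n=\sum_j2^{1-j}g_{n,j}$, the operator $T$ factors through the operator into $c_0$ defined by this family.

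If $T$ is Dunford--Pettis, it maps the unit ball of $L_\infty$ onto a compact subset of $c_0$, and so $\|g_n\|_{L_1}\to0$. Then the positive and negative parts of the $g_{n,j}$ also form a weak$^*$ null family, which we use instead (compare \cite{H}). So it suffices to treat simple functions $|g_n|\le1$ in the following two cases. In each we fix a number $\alpha<1/p$.
\begin{enumerate}
\item[(I)] $g_n\ge0$ for all $n$. We put $\alpha=0$.
\item[(II)] $q>2$. We choose $1/2<\alpha<1/p$.
\end{enumerate}

Let $\B$ be the countable subalgebra of the measure algebra generated by the level sets of the $g_n$, and let $\Omega$ be its Stone space. We identify $\B$ with the algebra of clopen subsets of $\Omega$, and $\B$-simple functions with locally constant functions on $\Omega$. For each $B\in\B$ the sequence $\{1_Bg_n\}$ is weak$^*$ null, and the ball of $L_\infty$ is weak$^*$ metrizable. Hence there are finite algebras $\B_1\subset\B_2\subset\cdots$ with union $\B$, growing so slowly that the family $\{1_Bg_n\}$ indexed by
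\[
\Gamma=\{(n,B):n\in\N,\ B\in\B_n\}
\]
is weak$^*$ null. We identify $\Gamma$ with $\N$ in such a way that the \emph{levels} $\{n\}\times\B_n$ are successive intervals. For $\phi\in c_{00}$ define
\[
Q\phi=\sum_{(n,B)\in\Gamma}\phi(n,B)\,1_Bg_n ,\qquad\text{so that}\quad\|Q\phi\|_\infty\le\|\phi\|_1 .
\]

Call $\phi\in c_{00}$ \emph{admissible} if $\|\phi\|_\infty\le1$ and
\begin{equation}\label{adm}
\|Q(I\phi)\|_\infty\le\|I\phi\|_1^{\alpha}\quad\text{for every interval }I
\end{equation}
(the right side is $1$ if $\alpha=0$). The inequality in \eqref{adm} holds automatically when $\|Q(I\phi)\|_\infty\le1$. If $\phi$ is admissible, so are $-\phi$ and all $I\phi$.

An \emph{array} is a family $\Phi=(\phi_m)_{m\in\mathbb Z}$ of admissible elements, only finitely many of them non-zero. Its action on $x\in\ell_\infty$ and its \emph{weight} are
\[
\Phi(x)=\sum_m2^{-m}\phi_m(x),\qquad w(\Phi)=\sum_{\gamma\in\Gamma}\max_m2^{-mp}|\phi_m(\gamma)| .
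\]
For $x\in\ell_\infty$ we set
\[
\|x\|=\sup\{\Phi(x):w(\Phi)\le1\}\in[0,\infty].
\]
The use of a sequence of scales is borrowed from the interpolation constructions of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP} and of Pisier and Xu \cite{PX}.

Shifting an array by $r\in\mathbb Z$, that is, passing to $(\phi_{m-r})_m$, multiplies its action by $2^{-r}$ and its weight by $2^{-rp}$. Therefore, when $\|x\|<\infty$,
\begin{equation}\label{homog}
|\Phi(x)|\le2\,w(\Phi)^{1/p}\|x\| .
\end{equation}
If $w(\Phi)\le1$, then $\|\phi_m\|_1\le2^{mp}$ for all $m$, whence
\begin{equation}\label{low}
\sum_{m\le M}2^{-m}\|\phi_m\|_1\le C_M:=\sum_{m\le M}2^{m(p-1)}<\infty .
\end{equation}
In particular the unit vectors satisfy $\|e_n\|\le C_0+1$. It is also clear that $\|x\|_\infty\le\|x\|$, that $\|Ix\|\le\|x\|=\sup_n\|P_nx\|$, and that $\|\cdot\|$ is lower semicontinuous for coordinatewise convergence. So $\{x:\|x\|<\infty\}$ is a Banach space. We let $X$ be the closure of $c_{00}$ in it. Then $\{e_n\}$ is a semi-normalized bimonotone basis of $X$.

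We first deal with blocks whose coordinates are small.

\begin{lemma}\label{small}
Let $x_k$ be supported in successive finite intervals $I_k$, with $\|x_k\|\ge\delta>0$ and $\|x_k\|_\infty\to0$. There are $k_1<k_2<\cdots$ such that
\[
\|x\|\ge\frac\delta{12}\Big(\sum_{l=1}^N|b_l|^q\Big)^{1/q}
\]
whenever $x\in\ell_\infty$ satisfies $I_{k_l}x=b_lx_{k_l}$ for $l\le N$.
\end{lemma}

\begin{proof}
For each $k$ take an array of weight at most $1$, supported in $I_k$, whose value at $x_k$ exceeds $3\delta/4$. By \eqref{low}, deleting its terms of index $m\le M$ changes this value by at most $C_M\|x_k\|_\infty$. So we can choose inductively $k_l$ and arrays $\Phi_l$ supported in $I_{k_l}$, with $w(\Phi_l)\le1$ and $\Phi_l(x_{k_l})\ge\delta/2$, such that the indices $m$ of the non-zero terms of $\Phi_{l+1}$ exceed those of $\Phi_l$ by more than $l$.

Suppose that $\sum_{l\le N}|b_l|^q=1$. Let $r_l$ be the largest integer in $[0,l]$ with $2^{-r_l}\ge|b_l|^{q-1}$. Then $2^{-r_l}\le\max\{2|b_l|^{q-1},2^{-l}\}$. Shift $\sgn(b_l)\Phi_l$ by $r_l$. The resulting arrays use disjoint sets of indices $m$, so their sum $\Phi$ is an array. We have
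\[
w(\Phi)\le\sum_l2^{-r_lp}\le2^p+1\le3^p,\qquad\Phi(x)\ge\frac\delta2\sum_l2^{-r_l}|b_l|\ge\frac\delta2 ,
\]
and \eqref{homog} gives $\|x\|\ge\delta/12$.
\end{proof}

\begin{proposition}\label{basis}
Every finite block sequence in $X$ satisfies
\begin{equation}\label{upper}
\Big\|\sum_kx_k\Big\|\le2\Big(\sum_k\|x_k\|^q\Big)^{1/q}.
\end{equation}
Moreover $X=\{x\in c_0:\|x\|<\infty\}$, the basis $\{e_n\}$ is supershrinking, and $T$ factors through $X$.
\end{proposition}

\begin{proof}
Let the $x_k$ be supported in disjoint intervals $I_k$, and let $w(\Phi)\le1$. The weights of the arrays $(I_k\phi_m)_m$ add up to at most $1$. So \eqref{homog} and H\"older's inequality give \eqref{upper}. Consequently the basis is shrinking.

Let $x\in c_0$. If $\{P_nx\}$ is not Cauchy in $X$, then Lemma \ref{small} applies to suitable blocks $x_k=I_kx$, with all $b_l=1$, and gives $\|x\|=\infty$. This proves the description of $X$ and shows that the basis is supershrinking.

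For $f\in L_1$ put $Sf=(\int_Bfg_n)_{(n,B)\in\Gamma}$, which belongs to $c_0$. Since $\phi(Sf)=\int f\,Q\phi$, formulas \eqref{adm} and \eqref{low} yield
\[
\|Sf\|\le\Big(C_0+\sum_{m>0}2^{-m(1-\alpha p)}\Big)\|f\|_{L_1}.
\]
So $S:L_1\to X$ is bounded, and $T=RS$ with $Rx=(x(n,\Omega))_n$.
\end{proof}

A \emph{chain} is a sequence $h_1<h_2<\cdots$ of non-zero elements of $c_{00}$ such that $\|h_k\|_1\le1$ and
\[
|Qh_1|+\sum_{k\ge2}|Qh_k-Qh_{k-1}|\le1\quad\text{on }\Omega .
\]
A subsequence of a chain is a chain. Chains will produce the copies of $\{u_n\}$.

\begin{lemma}\label{chain}
If $\{h_k\}$ is a chain, $s_0=0$ and $V_p(s_0,\dots,s_N)\le1$, then
\[
\Big\|\sum_{k=1}^N(s_k-s_{k-1})h_k\Big\|_{X^*}\le12 .
\]
\end{lemma}

\begin{proof}
Take $w_k$ and $c^m$ from Lemma \ref{variation} and put $\phi_m=\frac1{12}\sum_kc_k^mh_k$. Summation by parts gives $\|\sum_{k\in J}c_k^mQh_k\|_\infty\le4$ for every interval $J$. An interval $I$ cuts the supports of at most two of the $h_k$, and $|c_k^m|\le4$. Hence $\|Q(I\phi_m)\|_\infty\le1$, and $\phi_m$ is admissible. On the support of $h_k$ we have $2^{-mp}|\phi_m|\le w_k|h_k|$ for all $m$. So the array $(\phi_m)$ has weight at most $1$, and it acts as $\frac1{12}\sum_k(s_k-s_{k-1})h_k$.
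\end{proof}

The next result handles coordinates which are not small, and is the reason for including all the products $1_Bg_n$. They allow us to cut off a functional on the set where its image under $Q$ behaves badly.

\begin{proposition}\label{large}
Let $x\in\ell_\infty$ and $(n_k,D_k)\in\Gamma$ satisfy $n_1<n_2<\cdots$ and $\inf_k|x(n_k,D_k)|>0$. Let $\Lambda_k$ be the level containing $(n_k,D_k)$.
\begin{enumerate}
\item[a)] There is a chain $\{h_i\}$ with $\inf_ih_i(x)>0$.
\item[b)] There are $\delta>0$ and $k_1<k_2<\cdots$ with the following property. For every finitely supported $\theta\in\{-1,0,1\}^{\N}$ there is an admissible $\phi$, supported in $\bigcup_k\Lambda_k$, such that $\|\phi\|_1\le\|\theta\|_1$ and
\[
\phi(\Lambda_{k_i}x)=0\ \text{ if }\theta_i=0,\qquad\theta_i\,\phi(\Lambda_{k_i}x)\ge\delta\ \text{ if }\theta_i\ne0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
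We are free to pass to subsequences and to multiply $x$ by a non-zero scalar. We shall twice use the following fact. If $h_1<h_2<\cdots$ satisfy
\begin{equation}\label{disjoint}
\|h_i\|_1\le M\ \text{ for all }i,\qquad\sum_i|Qh_i|\le M\ \text{ on }\Omega,
\end{equation}
then $\phi=(3M)^{-1}\sum_i\theta_ih_i$ is admissible and $\|\phi\|_1\le\|\theta\|_1$. Again this is because an interval cuts at most two supports.

Put $f_k=1_{D_k}g_{n_k}$. For $A\in\B$ and $k$ so large that $A\in\B_{n_k}$, let $\psi_k(A)\in c_{00}$ be the unit vector at $(n_k,A\cap D_k)$. It is supported in $\Lambda_k$, and $Q\psi_k(A)=1_Af_k$. As $\B$ is countable, we may assume that
\[
\nu(A)=\lim_k\psi_k(A)(x)
\]
exists for all $A\in\B$. The set function $\nu$ is bounded and $\nu(\Omega)\ne0$.

Suppose that $\nu(A\cup A')\ne\nu(A)+\nu(A')$ for some disjoint $A,A'\in\B$. For a suitable sign, the elements
\[
h_k=\pm\tfrac13\big(\psi_k(A\cup A')-\psi_k(A)-\psi_k(A')\big)
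\]
satisfy $Qh_k=0$ and $\lim_kh_k(x)>0$. A tail of this sequence gives a), and it gives b) through \eqref{disjoint}.

So we may assume that $\nu$ is additive and $\nu(\Omega)=1$. Then $\nu$ extends to a finite signed Borel measure on $\Omega$. Put $\mu=|\nu|$, and note that
\begin{equation}\label{half}
\mu(\Omega\setminus A)\le1/2\quad\Longrightarrow\quad\nu(A)\ge1/2 .
\end{equation}
We may assume that $f_k\to f$ weakly in $L_2(\mu)$, where $|f|\le1$. By Mazur's theorem, $f$ is an $L_1(\mu)$-limit of convex combinations of any tail of $\{f_k\}$.

\smallskip
\emph{Proof of} a). We choose successive convex combinations $\bar f_i=\sum_{k\in F_i}t_kf_k$ with $\|\bar f_i-f\|_{L_1(\mu)}\le4^{-i-2}$. Once those of index less than $i$ are chosen, put
\[
E_i=\{|\bar f_j-\bar f_{j-1}|\le2^{-j}\text{ for all }2\le j<i\}\in\B .
\]
By Markov's inequality, $\mu(\Omega\setminus E_i)\le\sum_{j\ge2}5\cdot2^j4^{-j-2}<1/2$. By \eqref{half} we can take $F_i$ so far out that $\psi_k(E_i)$ is defined and $\psi_k(E_i)(x)\ge1/4$ for all $k\in F_i$. Let $h_i=\sum_{k\in F_i}t_k\psi_k(E_i)$. Then $\|h_i\|_1\le1$, $h_i(x)\ge1/4$ and $Qh_i=1_{E_i}\bar f_i$.

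Fix $\omega\in\Omega$ and let $\tau=\sup\{i:\omega\in E_i\}$. The number $|Qh_j(\omega)-Qh_{j-1}(\omega)|$ is at most $2^{-j}$ for $2\le j<\tau$, at most $2$ for $j=\tau$, at most $1$ for $j=\tau+1$, and zero afterwards. Hence $\{h_i/5\}$ is a chain.

\smallskip
\emph{Proof of} b) \emph{in case} (I). Now $f_k\ge0$ and $f\ge0$. If $v\ge0$ is $\B$-simple, write $v=\sum_ja_j1_{A_j}$ with $a_j\ge0$ and $\sum_ja_j=\|v\|_\infty$. For large $l$ put $\psi_l[v]=\sum_ja_j\psi_l(A_j)$. Thus $\|\psi_l[v]\|_1\le\|v\|_\infty$ and $Q\psi_l[v]=vf_l$.

Choose $\eta>0$ with $\mu\{0<f<\eta\}\le1/8$. Let $G=\{f=0\}\cup\{f\ge\eta\}$, and let $\rho$ equal $1/f$ on $\{f\ge\eta\}$ and zero elsewhere. Then $1_G(1-\rho f)=1_{\{f=0\}}$.

We construct $h_1<h_2<\cdots$ with $\|Qh_i\|_{L_1(\mu)}\le4^{-i-1}$. At step $i$ put
\[
E_i=\{|Qh_j|\le2^{-j}\text{ for all }j<i\},\qquad\text{so that}\quad\mu(\Omega\setminus E_i)\le1/4 .
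\]
Take $G'\in\B$ and a $\B$-simple function $0\le\rho'\le1/\eta$ such that
\[
(1+1/\eta)\,\mu(G\triangle G')+\|\rho-\rho'\|_{L_1(\mu)}\le4^{-i-2},
\]
and put $A=E_i\cap G'$. By \eqref{half}, $\nu(A)\ge1/2$. Since $\int_{\{f=0\}}f_k\,d\mu\to0$, we can choose $k_i$, beyond all the indices used so far, with
\[
\psi_{k_i}(A)(x)\ge1/4,\qquad\int_{\{f=0\}}f_{k_i}\,d\mu\le4^{-i-2}.
\]
Finally, take a convex combination $\bar f=\sum_lt_lf_l$ with $\|\bar f-f\|_{L_1(\mu)}\le\eta4^{-i-2}$, using indices $l>k_i$ so large that
\[
h_i=\psi_{k_i}(A)-\sum_lt_l\,\psi_l[1_Af_{k_i}\rho']
\]
is defined. Then $Qh_i=1_Af_{k_i}(1-\rho'\bar f)$. As $0\le f_{k_i}\le1$, we get
\begin{align*}
\|Qh_i\|_{L_1(\mu)}\le{}&\int_{\{f=0\}}f_{k_i}\,d\mu+(1+1/\eta)\,\mu(G\triangle G')\\
&+\|\rho-\rho'\|_{L_1(\mu)}+\eta^{-1}\|\bar f-f\|_{L_1(\mu)}\le4^{-i-1}.
\end{align*}
This completes the induction.

We have $\|h_i\|_1\le1+1/\eta$. If $|Qh_j(\omega)|>2^{-j}$, then $Qh_i(\omega)=0$ for all $i>j$. So \eqref{disjoint} holds with $M=2+1/\eta$. Since $h_i(\Lambda_{k_i}x)\ge1/4$ and $h_i$ vanishes on $\Lambda_{k_j}$ for $j\ne i$, we obtain b).

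\smallskip
\emph{Proof of} b) \emph{in case} (II). Conditional expectations refer to the probability $\mu/\mu(\Omega)$. We choose $k_1<k_1'<k_2<k_2'<\cdots$, put $d_i=(f_{k_i}-f_{k_i'})/2$, and let $\A_i\subset\B$ be the finite algebra generated by $d_1,\dots,d_i$, with $\A_0$ trivial. By weak convergence, we can take $k_i$ and $k_i'$ so large that $\A_{i-1}\subset\B_{n_{k_i}}$,
\[
|\mathbb E(d_i\mid\A_{i-1})|\le2^{-i}\ \text{ a.e.},\qquad|\psi_{k_i}(A)(x)-\nu(A)|\le1/4\ \text{ for all }A\in\A_{i-1}.
\]
Since $\alpha>1/2$, there is $M>1$ such that
\begin{equation}\label{azuma}
\mu(\Omega)\sum_{r\ge1}2\exp\big(-(M-1)^2r^{2\alpha-1}/8\big)\le1/2 .
\end{equation}

Let $\theta$ have support $i_1<\dots<i_N$, and put $i_0=0$. For $j=1,\dots,N$ define recursively
\[
W_j=\{|\xi_{j-r}+\dots+\xi_{j-1}|\le Mr^\alpha\text{ for all }1\le r<j\},\qquad\xi_j=\theta_{i_j}1_{W_j}d_{i_j}.
\]
Then $W_j\in\A_{i_{j-1}}$, $\xi_j$ is $\A_{i_j}$-measurable, $|\xi_j|\le1$ and $|\mathbb E(\xi_j\mid\A_{i_{j-1}})|\le2^{-j}$. So a sum of $r$ consecutive $\xi_j$ differs by at most $1$ from a sum of $r$ martingale differences bounded by $2$. By Azuma's inequality, the latter sum exceeds $t$ in modulus with probability at most $2e^{-t^2/(8r)}$. Thus \eqref{azuma} gives $\mu(\Omega\setminus W_j)\le1/2$, and by \eqref{half}
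\begin{equation}\label{quarter}
\psi_{k_{i_j}}(W_j)(x)\ge1/4 .
\end{equation}
On the other hand, for every interval $J\subset[1,N]$ and \emph{every} $\omega\in\Omega$,
\begin{equation}\label{holder}
\Big|\sum_{j\in J}\xi_j(\omega)\Big|\le(M+1)(\#J)^\alpha .
\end{equation}
To see this, consider the last $j\in J$ with $\omega\in W_j$, if there is one. The terms after it vanish at $\omega$, and the sum of those before it is controlled by the definition of $W_j$.

Define $c$ by $c^{1-\alpha}=1/(M+3)$, and put
\[
h_j=\tfrac12\big(\psi_{k_{i_j}}(W_j)-\psi_{k'_{i_j}}(W_j)\big),\qquad\phi=c\sum_{j=1}^N\theta_{i_j}h_j .
\]
Here $\|h_j\|_1=1$, $\theta_{i_j}Qh_j=\xi_j$ and $\|\phi\|_\infty\le c\le1/4$. Suppose that an interval $I$ contains the supports of exactly $r$ of the $h_j$. If $r=0$, then $\|Q(I\phi)\|_\infty\le2c\le1$. If $r\ge1$, then \eqref{holder} gives
\[
\|Q(I\phi)\|_\infty\le c\big((M+1)r^\alpha+2\big)\le(cr)^\alpha\le\|I\phi\|_1^\alpha .
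\]
So $\phi$ is admissible. By \eqref{quarter}, it satisfies b) with $\delta=c/8$.
\end{proof}

The last ingredient is the obstruction for $q\le2$. At the endpoint we use a theorem of Knaust and Odell \cite{KO} (see also \cite{F}). It says that if every normalized weakly null sequence in a space $Y$ has a subsequence dominated by the unit vector basis of $\ell_2$, then there is a constant $C$ such that every weakly null sequence in the unit ball of $Y$ has a subsequence $\{y_n\}$ with $\|\sum a_ny_n\|\le C(\sum a_n^2)^{1/2}$ for all scalars $a_n$.

\begin{proposition}\label{ccp}
Let $1<q\le2$. If every semi-normalized weakly null sequence in a Banach space $Y$ has a subsequence equivalent to the unit vector basis of $\ell_q$, then $Y$ has CCP.
\end{proposition}

\begin{proof}
Suppose that $U:L_1\to Y$ has norm one and is not Dunford--Pettis. Take a weakly null sequence on which $U$ is bounded away from zero. By uniform integrability we may assume that it is uniformly bounded: truncate, pass to a weakly convergent subsequence and subtract the limit. A gliding hump argument with dyadic conditional expectations then gives, after scaling, a martingale difference sequence $\{d_n\}$ with $\int d_n=0$, $|d_n|\le1$ and $\inf_n\|Ud_n\|>0$. It is orthogonal, hence weakly null. Passing to a subsequence, we find $c>0$ such that
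\[
c\,(\#A)^{1/q}\le\Big\|\sum_{n\in A}Ud_n\Big\|\le(\#A)^{1/2}
\]
for all finite sets $A$. This is impossible if $q<2$. So let $q=2$, and let $C$ be the constant of Knaust and Odell.

We regard a function $F$ on $\{-1,1\}^N$ as a polynomial which is affine in each variable. Its norm $\|F\|_2$ is taken with respect to the uniform probability. For $A=\{n_1<\dots<n_N\}$ put
\[
F[A]=F(d_{n_1},\dots,d_{n_N})=2^{-N}\sum_{\varepsilon\in\{-1,1\}^N}F(\varepsilon)\prod_{i=1}^N(1+\varepsilon_id_{n_i}).
\]
These Riesz products are non-negative and have integral $1$, so
\begin{equation}\label{riesz}
\|UF[A]\|\le\|F[A]\|_{L_1}\le\|F\|_2 .
\end{equation}

Fix $t>0$ and $k\in\N$. Let $\mathcal M$ consist of $k$ consecutive positive powers of $4$, all at least $t^2$, and let $N=\max\mathcal M$. For $M\in\mathcal M$ split $[1,N]$ into intervals $I$ of length $M$, and define $F_M$ and $H_M$ by
\[
F_M(\varepsilon)=\sqrt{\frac MN}\sum_I\Big(\prod_{i\in I}\Big(1+\frac{t\varepsilon_i}{\sqrt M}\Big)-1\Big)=\frac t{\sqrt N}\sum_{i=1}^N\varepsilon_i+H_M(\varepsilon).
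\]
For each $M\in\mathcal M$, every infinite subset of $\N$ contains a set $A$ of size $N$ with $\|UF_M[A]\|\le2C$. Indeed, split the infinite set into successive blocks $J$ of size $M$. The functions $\prod_{n\in J}(1+td_n/\sqrt M)-1$ form a uniformly bounded martingale difference sequence, and have $L_1$-norm at most $2$. So they are weakly null, and the sum of some $N/M$ of them has an image of norm at most $2C\sqrt{N/M}$. By Ramsey's theorem, there is then a single set $A$ with $\|UF_M[A]\|\le2C$ for all $M\in\mathcal M$.

The functions $H_M$ are almost orthogonal. If $M\le M'$ and $\kappa=\sqrt{M/M'}$, a comparison of Walsh coefficients gives
\[
0\le\langle H_M,H_{M'}\rangle=\frac1\kappa\sum_{r=2}^M\binom Mr\Big(\frac{t^2}{\sqrt{MM'}}\Big)^r\le\frac1\kappa\sum_{r\ge2}\frac{(t^2\kappa)^r}{r!}\le\kappa e^{t^2}.
\]
Hence $\|\sum_{M\in\mathcal M}H_M\|_2^2\le3ke^{t^2}$. Averaging over $\mathcal M$ and using \eqref{riesz}, we obtain
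\[
ct\le\Big\|\frac t{\sqrt N}\sum_{n\in A}Ud_n\Big\|\le2C+\big(3e^{t^2}/k\big)^{1/2}.
\]
Letting first $k$ and then $t$ tend to infinity gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A semi-normalized weakly null sequence has a basic subsequence, and $\{u_n\}$ is not weakly null. So i) implies ii). By Proposition \ref{ccp}, ii) implies iii).

Assume iii). By Proposition \ref{basis}, it remains to prove that the space $X$ constructed above has $(D_q)$. Let $\{x_n\}$ be a semi-normalized basic sequence in $X$. As $X^*$ is separable, we may assume that it is weakly Cauchy.

Suppose first that it converges weakly. The limit is then zero, so we may assume that $\{x_n\}$ is a block sequence. The upper $\ell_q$-estimate is \eqref{upper}. If $\liminf_n\|x_n\|_\infty=0$, Lemma \ref{small} gives a subsequence with a lower $\ell_q$-estimate.

Otherwise, pass to a subsequence such that no level meets the supports of two different $x_k$. Apply Proposition \ref{large} b) to the coordinatewise sum $x=\sum_kx_k$ and to points $(n_k,D_k)$ at which $|x_k|$ attains its maximum. If $\phi$ is supported in $\bigcup_k\Lambda_k$, then $\phi(x_k)=\phi(\Lambda_kx)$. Given $b\in c_{00}$ with $\sum|b_i|^q=1$, put
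\[
A_m=\{i:2^{-m}\le|b_i|^{q-1}<2^{-m+1}\},
\]
and let $\phi_m$ correspond to $\theta=\sgn(b)1_{A_m}$. The array $\Phi=(\phi_m)$ satisfies
\[
w(\Phi)\le\sum_m2^{-mp}\#A_m\le1,\qquad\Phi\Big(\sum_ib_ix_{k_i}\Big)\ge\delta\sum_m\sum_{i\in A_m}2^{-m}|b_i|\ge\frac\delta2 .
\]
So $\{x_{k_i}\}$ is equivalent to the unit vector basis of $\ell_q$.

Suppose now that $\{x_n\}$ does not converge weakly. Let $x$ be its coordinatewise limit and $K=\sup_n\|x_n\|$, so that $\|x\|\le K$. Since the basis is shrinking, $x\notin X$. By Proposition \ref{basis}, $x\notin c_0$. Proposition \ref{large} a) gives a chain $\{h_i\}$, and we may assume that the numbers $\beta_i=h_i(x)>0$ converge to some $\beta>0$, with $\sum_i|1/\beta_i-1/\beta|\le1$. Put $C=12/\beta+1$ and choose $\varepsilon_n>0$ with $\sum_n\varepsilon_n\le1/(4C)$.

Selecting terms alternately from $\{h_n\}$ and $\{x_n\}$ and relabelling, we get integers $0=m_0=m_0'<m_1<m_1'<\cdots$ such that $h_n$ is supported in $(m_{n-1}',m_n]$ and
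\[
\|P_{m_n}(x_n-x)\|+\|x_n-P_{m_n'}x_n\|\le\varepsilon_n .
\]
Put $v_n=(m_n,m_n']x_n$ and $y_n=P_{m_n}x+v_n$, with $v_0=y_0=0$. Then $\|x_n-y_n\|\le\varepsilon_n$. Also, $h_i(y_n)$ equals $\beta_i$ for $i\le n$ and zero for $i>n$. We claim that
\begin{equation}\label{equiv}
\frac1C\Big\|\sum_{n=1}^Na_nu_n\Big\|\le\Big\|\sum_{n=1}^Na_ny_n\Big\|\le12K\Big\|\sum_{n=1}^Na_nu_n\Big\| .
\end{equation}

For $s$ in the unit ball of $J_p$, let $x^*=\sum_{i\le N}(s_i-s_{i-1})h_i/\beta_i$. By Lemma \ref{chain}, and since $\|h_i\|_{X^*}\le1$, we have $\|x^*\|\le C$. As $x^*(y_n)=s_n$ for $n\le N$, the first inequality follows.

Conversely, let $\|x^*\|\le1$. By \eqref{upper}, $(\sum_i|x^*(z_i)|^p)^{1/p}\le2K$ for every block sequence $\{z_i\}$ bounded by $K$. So the sequences $(x^*(P_{m_n}x))_{n\ge0}$ and $(x^*(v_n))_{n\ge0}$ have $p$-variation at most $2K$ and $4K$, respectively. Replacing the terms of their sum after the $N$-th by zeros at most doubles its $p$-variation. Thus $(0,x^*(y_1),\dots,x^*(y_N),0,\dots)$ has norm at most $12K$ in $J_p$. This gives the second inequality.

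Finally, \eqref{un} yields $\|\sum a_n(x_n-y_n)\|\le\frac1{2C}\|\sum a_nu_n\|$. Together with \eqref{equiv}, this shows that $\{x_n\}$ is equivalent to $\{u_n\}$.
\end{proof}

To obtain the examples, it remains to choose the operator.

\begin{corollary}\label{examples}
For every $1<q<\infty$ there is a Banach space with a semi-normalized supershrinking basis and property $(D_q)$ which is not strongly regular, and hence fails CPCP. Such a space can be chosen to fail CCP if and only if $q>2$.
\end{corollary}

\begin{proof}
We use a Dunford--Pettis operator which is not strongly regular; see \cite{GGMS} for this class of examples. Let $\lambda$ be Lebesgue measure. For $1\le j\le n$, let $A_{n,j}$ be the set of $t\in[0,1]$ for which the fractional part of $2^nt$ lies in $[(j-1)/n,j/n)$. Since $\lambda(A_{n,j})=1/n$, the formula $Tf=(\int_{A_{n,j}}f)_{n,j}$ defines an operator into $c_0$. It is Dunford--Pettis, because weakly null sequences are uniformly integrable. Write $T=RS$ with $S:L_1\to X$, $R:X\to c_0$ and $X$ as in Theorem \ref{main} i). Let $K$ be the closure in $X$ of the image under $S$ of the set of probability densities.

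Consider slices $K_i=\{y\in K:x_i^*(y)>\sup_Kx_i^*-\varepsilon_i\}$, $1\le i\le r$. The number $\sup_Kx_i^*$ is the essential supremum of $S^*x_i^*$. So there are sets $E_i$ of positive measure such that $Sf\in K_i$ for every density $f$ supported in $E_i$. Choose dyadic intervals $D_i$ with $\lambda(D_i\setminus E_i)<\lambda(D_i)/r$, and then $n$ with $2^{-n}\le\lambda(D_i)$ and $1/n<\lambda(E_i)$ for all $i$. The sets $A_{n,j}$ divide $D_i$ into $n$ parts of equal measure. Thus, for each $i$, fewer than $n/r$ of them meet $E_i$ in a null set. Hence one of them, say $A$, meets every $E_i$ in positive measure.

Take densities $f_i$ supported in $E_i\cap A$ and $f_i'$ supported in $E_i\setminus A$. For any convex coefficients $t_i$, the coordinate of $T\sum_it_i(f_i-f_i')$ corresponding to $A$ equals $1$. So $\sum_it_iK_i$ has diameter at least $1/\|R\|$, and $X$ is not strongly regular.

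If $q>2$, apply Theorem \ref{main} instead to $Tf=(\int fr_n)_n$, where $r_n$ are the Rademacher functions. This operator is not Dunford--Pettis, since $Tr_n=e_n$. So the resulting space fails CCP, and by \eqref{scale} it is not strongly regular. If $q\le2$, every space with $(D_q)$ has CCP by Proposition \ref{ccp}.
\end{proof}

Taking $q>2$, we see that PCP can be replaced by CCP in the main result of \cite{L}.

\begin{corollary}
There is a Banach space with separable dual which fails all the properties in \eqref{scale}, although each of its semi-normalized basic sequences has a boundedly complete subsequence whose closed span is reflexive or order one quasireflexive.
\end{corollary}

\begin{remark}
i) No condition on subsequences which holds in $J_p^*$ can imply strong regularity, even among spaces with separable dual. More precisely, let $\mathcal C$ be a class of basic sequences closed under equivalence, and suppose that every semi-normalized basic sequence in $J_p^*$ has a subsequence in $\mathcal C$. The sequence $\{u_{2n}-u_{2n-1}\}$ is equivalent to the unit vector basis of $\ell_q$, by H\"older's inequality and by testing on sequences which vanish at the odd integers. So $\mathcal C$ contains a subsequence of each of the two bases in the definition of $(D_q)$. It follows that every semi-normalized basic sequence in the spaces of Corollary \ref{examples} has a subsequence in $\mathcal C$.

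ii) The equivalence constants in the proof of Theorem \ref{main} depend on the sequence. We do not know whether the spaces in part i) of that theorem can be chosen so that one constant serves for all normalized weakly null sequences.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGM} S. A. Argyros, M. Gonz\'alez and P. Motakis, \emph{Embedding $\ell_2$ and $J$ into subspaces of $JT$ and $JT^*$}, arXiv:2603.17886.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{DF} S. Dutta and V. P. Fonf, \emph{On tree characterizations of $G_\delta$-embeddings and some Banach spaces}, Israel J. Math. 167 (2008), 27--48.

\bibitem{F} D. Freeman, \emph{Weakly null sequences with upper estimates}, arXiv:0705.0218.

\bibitem{GGMS} N. Ghoussoub, G. Godefroy, B. Maurey and W. Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. 70 (1987), no. 378.

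\bibitem{GM} N. Ghoussoub and B. Maurey, \emph{$G_\delta$-embeddings in Hilbert space}, J. Funct. Anal. 61 (1985), 72--97.

\bibitem{GMS1} N. Ghoussoub, B. Maurey and W. Schachermayer, \emph{A counterexample to a problem on points of continuity in Banach spaces}, Proc. Amer. Math. Soc. 99 (1987), 278--282.

\bibitem{GMS2} N. Ghoussoub, B. Maurey and W. Schachermayer, \emph{Geometrical implications of certain infinite dimensional decompositions}, Trans. Amer. Math. Soc. 317 (1990), 541--584.

\bibitem{Gi} M. Girardi, \emph{Dentability, trees, and Dunford--Pettis operators on $L_1$}, Pacific J. Math. 148 (1991), 59--79.

\bibitem{H} J. R. Holub, \emph{The regularity of Dunford--Pettis operators}, Proc. Amer. Math. Soc. 104 (1988), 89--95.

\bibitem{KW} V. Kadets and D. Werner, \emph{A Banach space with the Schur and the Daugavet property}, Proc. Amer. Math. Soc. 132 (2004), 1765--1773.

\bibitem{KO} H. Knaust and E. Odell, \emph{Weakly null sequences with upper $\ell_p$-estimates}, Functional Analysis (Austin, 1987--89), Lecture Notes in Math. 1470, Springer, 1991, 85--107.

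\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{L} G. L\'opez P\'erez, \emph{Banach spaces with many boundedly complete basic sequences failing PCP}, arXiv:0902.3422.

\bibitem{LR} G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Strongly regular Banach spaces with big weakly open subsets in the unit ball}, arXiv:2607.12471.

\bibitem{LS} G. L\'opez P\'erez and J. A. Soler Arias, \emph{The point of continuity property in Banach spaces not containing $\ell_1$}, Israel J. Math. 191 (2012), 347--361.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Geometrical Aspects of Functional Analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{R} H. Rosenthal, \emph{Boundedly complete weak-Cauchy basic sequences in Banach spaces with the PCP}, J. Funct. Anal. 253 (2007), 772--781.

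\bibitem{T} M. Talagrand, \emph{A conjecture on convolution operators, and a non-Dunford--Pettis operator on $L^1$}, Israel J. Math. 68 (1989), 82--88.

\end{thebibliography}

\end{document}
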